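# A short proof of the Genest–Segers theorem on rank-based estimators of the Pickands dependence function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genest and Segers proved a functional central limit theorem for the rank-based Pickands and Capéraà–Fougères–Genest (CFG) estimators of a twice continuously differentiable Pickands dependence function. We give a short proof that treats both estimators at once and does not use the empirical copula process. It needs only textbook weak convergence theory and the mean and variance of exponential order statistics. The proof requires only one derivative, and we show that this hypothesis is sharp.

## 1. The theorem

Let $(X_i,Y_i)$, $i\ge1$, be i.i.d. with continuous margins $F,G$ and extreme-value copula
$$C(u,v)=(uv)^{A(\log v/\log uv)}.$$
Here $A$ is convex and $\max(t,1-t)\le A(t)\le1$. The points $Z_i=(U_i,V_i)=(F(X_i),G(Y_i))$ have distribution function $C$. Let $\hat Z_i=(\hat U_i,\hat V_i)$ be their coordinatewise ranks in the sample of size $n$, divided by $n+1$. Almost surely there are no ties, and these are also the scaled ranks of $(X_i,Y_i)$.

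For $z=(u,v)$ in $Q=(0,1)^2$ and $t\in[0,1]$, put
$$S=-\log u,\qquad T=-\log v,\qquad \xi_t(z)=\min\Big(\frac S{1-t},\frac Tt\Big),$$
with $\xi_0=S$ and $\xi_1=T$. With $\gamma$ denoting Euler's constant, the two estimators are defined by
$$\frac1{A_n^{\rm P}(t)}=\frac1n\sum_{i=1}^n\xi_t(\hat Z_i),\qquad 
\log A_n^{\rm CFG}(t)=-\gamma-\frac1n\sum_{i=1}^n\log\xi_t(\hat Z_i).$$

Let $\alpha$ be the continuous centred Gaussian field on $[0,1]^2$ with covariance $C(z\wedge z')-C(z)C(z')$. Writing $\dot C_1,\dot C_2$ for the partial derivatives of $C$, let
$$\mathbb C(u,v)=\alpha(u,v)-\dot C_1(u,v)\,\alpha(u,1)-\dot C_2(u,v)\,\alpha(1,v).$$
A product containing the factor $\alpha(1,1)=0$ is read as zero.

**Theorem.** *If $A$ is differentiable on $(0,1)$, then, weakly in $\mathcal C[0,1]$ with the uniform norm,*
$$\sqrt n\,(A_n^{\rm P}-A)\rightsquigarrow\Big(-A^2(t)\int_0^1\mathbb C(u^{1-t},u^t)\,\frac{du}u\Big)_{t\in[0,1]},$$
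$$\sqrt n\,(A_n^{\rm CFG}-A)\rightsquigarrow\Big(A(t)\int_0^1\mathbb C(u^{1-t},u^t)\,\frac{du}{u\log u}\Big)_{t\in[0,1]}.$$

The proof also shows that the integrals converge and that the limits have continuous versions.

### Previous proofs

For twice continuously differentiable $A$, this is Theorem 3.2 of Genest and Segers [7]. They write the estimators as improper integrals of the empirical copula and truncate the integrals. They then insert Stute's almost sure representation, with its rate, and apply a weighted limit theorem for the bivariate empirical process.

The form of Stute's representation needed for extreme-value copulas was later proved by Segers [13]. Gudendorf and Segers [8] used it to extend the theorem to all dimensions. In dimension two, their second-order condition holds if $A''$ is continuous on $(0,1)$ and $t(1-t)A''(t)$ is bounded.

The simplest earlier derivation that I know is that of Berghaus, Bücher and Volgushev [1, §3.2]; see also [2]. It deduces the result from weak convergence of the empirical copula process in weighted metrics [1, Theorem 2.2]. The work lies in that theorem. It needs the same second-order condition, an oscillation bound for the multivariate empirical process, and weighted bounds for the marginal empirical and quantile processes. It also covers time series, which are not considered here.

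Limit theorems under first-order conditions were obtained in [5] for a different class of estimators, whose weights damp the boundary.

### What is new

The proof below uses no empirical copula, strong approximation, oscillation bound, weighted empirical process or truncation. It also removes all second-order assumptions.

The idea is to differentiate under the integral sign. Because $\xi_t$ is monotone and homogeneous in $(S,T)$, its relative error is at most the larger of the relative errors in $S$ and $T$, for all $t$ at once. The required uniform integrability therefore reduces to a one-dimensional moment calculation.

Linearising a rank statistic around the unobserved $Z_i$ goes back to Chernoff and Savage [6]; see [11] for the bivariate case. Pyke and Shorack [9] used almost sure constructions for this purpose. The known-margin limit in Lemma 2 is not new (see [12]), but we include its proof.

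### Standard facts used

Besides the multivariate central limit theorem, the delta method, Prohorov's theorem and Skorokhod's representation theorem [4, Theorem 6.7], we use the following.

**(F1) Donsker's theorem** [3, §13]. Let $F_n$ be the piecewise linear function through $(0,0)$, the points $(U_i,\hat U_i)$, and $(1,1)$. It is uniformly within $1/n$ of the empirical distribution function of $U_1,\dots,U_n$, and $\sqrt n(F_n-\mathrm{id})$ converges weakly in $\mathcal C[0,1]$ to a Brownian bridge.

**(F2) Moment criterion** [3, Theorem 12.3]. Random elements $W_n$ of $\mathcal C[0,1]$ are tight if $W_n(0)$ is tight and $E|W_n(t)-W_n(t')|^2\le|H(t)-H(t')|^2$ for some continuous nondecreasing $H$ on $[0,1]$.

**(F3) Convergence of integrals** [3, Theorems 5.4 and 5.5]. Let probability measures $P_n$ converge weakly to $P$ on $Q$, and let $f_n,f$ be Borel functions. Suppose that, for $P$-almost every $z$, $f_n(z_n)\to f(z)$ whenever $z_n\to z$. If $\sup_n\int|f_n|^p\,dP_n<\infty$ for some $p>1$, then $f$ is $P$-integrable and $\int f_n\,dP_n\to\int f\,dP$.

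**(F4) Rényi's representation** [10]. If $U_{(k)}$ is the $k$th smallest of $n$ independent uniform variables, then $-\log U_{(k)}$ has the law of $\sum_{j=k}^nE_j/j$, where the $E_j$ are independent standard exponentials.

## 2. Proof of the theorem

Let $P$ be the law of $Z_1$ and $P_n$ the empirical measure of $Z_1,\dots,Z_n$. Write $Pf=\int f\,dP$. Under $P$, both $S$ and $T$ are standard exponential. From the definition of $\xi_t$,
$$\xi_t\le S+T,\qquad\quad \xi_t(z)\ge s\iff z\le z_t(s):=(e^{-s(1-t)},e^{-st}).\tag{1}$$
Since $C(z_t(s))=e^{-sA(t)}$, the variable $\xi_t$ is exponential with rate $A(t)$.

Take $\varphi(x)=x$ for the Pickands estimator and $\varphi(x)=\log x$ for the CFG estimator, and put $g_t=\varphi\circ\xi_t$. Then $Pg_t$ equals $1/A(t)$ and $-\gamma-\log A(t)$, respectively. It suffices to prove that, in $\mathcal C[0,1]$,
$$B_n(t):=\sqrt n\Big(\frac1n\sum_{i=1}^ng_t(\hat Z_i)-Pg_t\Big)\ \rightsquigarrow\ B(t):=\int_0^\infty\mathbb C(z_t(s))\,\varphi'(s)\,ds.\tag{2}$$
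Indeed, the delta method for $x\mapsto1/x$ and $x\mapsto e^{-\gamma-x}$ then gives the limits $-A^2B$ and $-AB$. The substitution $u=e^{-s}$ turns these into the limits in the theorem.

Let $a_n=\sqrt n(F_n-\mathrm{id})$ as in (F1), define $b_n$ likewise from the $V_i$, and put $h_n(u,v)=(a_n(u),b_n(v))$. The map $z\mapsto z+h_n(z)/\sqrt n$ sends $Q$ to $Q$ and $Z_i$ to $\hat Z_i$. Therefore
$$B_n(t)=W_n(t)+P_nf_{n,t},\tag{3}$$
where
$$W_n(t)=\sqrt n\,(P_n-P)g_t,\qquad f_{n,t}(z)=\sqrt n\,\big\{g_t\big(z+h_n(z)/\sqrt n\big)-g_t(z)\big\}.$$

The next two lemmas need no smoothness of $A$.

### Step 1. Uniform integrability

**Lemma 1.** *The variables $M_n=P_n\big(\sup_t|f_{n,t}|^{6/5}\big)$ have bounded expectations.*

*Proof.* In this proof, $S,T$ are evaluated at $Z_1$, and $\hat S,\hat T$ are their values at $\hat Z_1$. By monotonicity and homogeneity of the minimum,
$$|\log\xi_t(\hat Z_1)-\log\xi_t(Z_1)|\le|\log(\hat S/S)|+|\log(\hat T/T)|.$$
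Both choices of $\varphi$ satisfy $|\varphi(x)-\varphi(y)|\le(1+x+y)\,|\log x-\log y|$. So (1) gives
$$\sup_t|f_{n,t}(Z_1)|\le(1+S+T+\hat S+\hat T)\cdot\sqrt n\,\big(|\log(\hat S/S)|+|\log(\hat T/T)|\big).$$
The first factor is bounded in $L^6$, because
$$E\hat S^6=\frac1n\sum_{k=1}^n\Big(\log\frac{k}{n+1}\Big)^6\le2\int_0^1(\log u)^6\,du.$$
Since $\frac16+\frac23=\frac56$, Hölder's inequality and exchangeability reduce the lemma to bounding $\sqrt n\log(\hat S/S)$ in $L^{3/2}$. The term with $T$ has the same law.

The derivative of $\log(-\log u)$ has modulus at most $\frac1{u(1-u)}=\frac1u+\frac1{1-u}$. Hence
$$\Big|\log\frac{\hat S}S\Big|\le\Big|\log\frac{\hat U_1}{U_1}\Big|+\Big|\log\frac{1-\hat U_1}{1-U_1}\Big|.$$
The two terms on the right have the same law, by the reflection $U_i\mapsto1-U_i$.

By (F4), $-\log U_{(k)}$ has variance $\sum_{j=k}^nj^{-2}\le2/k$. Its mean $\sum_{j=k}^nj^{-1}$ is within $1/k$ of $\log\frac{n+1}k$. Thus
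$$E\Big(\log\frac{k/(n+1)}{U_{(k)}}\Big)^2\le\frac3k .$$
Averaging over the rank $k$ and using Jensen's inequality,
$$E\Big|\sqrt n\log\frac{\hat U_1}{U_1}\Big|^{3/2}\le\frac1n\sum_{k=1}^n\Big(\frac{3n}k\Big)^{3/4}\le4\cdot3^{3/4}.\qquad\square$$

### Step 2. Known margins

**Lemma 2.** *In $\mathcal C[0,1]^3$ we have $(W_n,a_n,b_n)\rightsquigarrow(W,a,b)$, where*
$$W(t)=\int_0^\infty\alpha(z_t(s))\,\varphi'(s)\,ds,\qquad a=\alpha(\cdot,1),\qquad b=\alpha(1,\cdot).$$

*Proof.* Let $\alpha_n(z)=\sqrt n\,(P_n-P)\mathbf 1\{\cdot\le z\}$, which has the same covariance as $\alpha$. The identity
$$\varphi(x)-\varphi(1)=\int_0^\infty\big(\mathbf 1\{s\le x\}-\mathbf 1\{s\le1\}\big)\varphi'(s)\,ds$$
and (1) give $W_n(t)=\int_0^\infty\alpha_n(z_t(s))\varphi'(s)\,ds$.

The common standard deviation of $\alpha_n(z_t(s))$ and $\alpha(z_t(s))$ is at most $\sqrt s\,e^{-s/4}$, which is integrable against $\varphi'(s)\,ds$. By Fubini's theorem, $(W_n,\alpha_n(\cdot,1),\alpha_n(1,\cdot))$ therefore has the same covariances as the centred Gaussian process $(W,a,b)$. Moreover, $a_n$ and $b_n$ are within $n^{-1/2}$ of $\alpha_n(\cdot,1)$ and $\alpha_n(1,\cdot)$. The multivariate central limit theorem now gives convergence of the finite-dimensional distributions.

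The sequences $a_n$ and $b_n$ are tight by (F1). For $W_n$, note that $\xi_t=S/(1-t)$ for $t\le T/(S+T)$, and $\xi_t=T/t$ for larger $t$. On the second piece,
$$|\partial_tg_t|=\xi_t\varphi'(\xi_t)/t=\xi_t\varphi'(\xi_t)\,(\xi_t/T)^{1/3}\,t^{-2/3},$$
and the first piece is symmetric. So by (1),
$$|\partial_tg_t|\le\Lambda\,\{t(1-t)\}^{-2/3},\qquad\Lambda=(1+S+T)^{4/3}\min(S,T)^{-1/3}.$$
An exponential variable has finite moments of every order greater than $-1$, so $P\Lambda^2<\infty$ by Hölder's inequality. Since $E|W_n(t)-W_n(t')|^2\le P(g_t-g_{t'})^2$, (F2) applies with
$$H(t)=(P\Lambda^2)^{1/2}\int_0^t\{r(1-r)\}^{-2/3}\,dr.\qquad\square$$

### Step 3. Passing to the limit

A differentiable convex function is continuously differentiable, so $C$ is continuously differentiable on $Q$. It follows that, for almost every $u$, the conditional distribution function of $V_1$ given $U_1=u$ is the continuous function $v\mapsto\dot C_1(u,v)$ on $(0,1)$. (The two agree at all rational $v$, hence at all $v$.) In particular, each curve
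$$\Gamma_t=\{z\in Q:\ tS=(1-t)T\}$$
is $P$-null. Note that $\Gamma_0$ and $\Gamma_1$ are empty.

If $z\notin\Gamma_t$, the same term attains the minimum defining $\xi$ throughout a neighbourhood of $(t,z)$ in $[0,1]\times Q$. On that neighbourhood, the gradient $\nabla g_t(z)$ with respect to $z$ exists and is jointly continuous.

To prove (2), it is enough to find, within any subsequence, a further subsequence along which (2) holds. By the law of large numbers, $P_n\to P$ weakly almost surely. By Lemmas 1 and 2 and Prohorov's theorem, $(W_n,a_n,b_n,M_n,P_n)$ then converges in law along a further subsequence. By Skorokhod's theorem, we may assume that along it, almost surely,
$$(W_n,a_n,b_n)\to(W,a,b)\ \text{uniformly},\qquad\sup_nM_n<\infty,\qquad P_n\to P\ \text{weakly}.\tag{4}$$
Each of $W_n,a_n,b_n,M_n,B_n$ is a Borel function of $P_n$. Their definitions and identity (3) therefore remain valid on the new probability space.

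Fix an outcome satisfying (4), and put $h(u,v)=(a(u),b(v))$. Let $t_n\to t$ in $[0,1]$. If $z_n\to z\in Q\setminus\Gamma_t$, then for large $n$ the mean value theorem gives points $z_n^*\to z$ such that
$$f_{n,t_n}(z_n)=\nabla g_{t_n}(z_n^*)\cdot h_n(z_n)\longrightarrow\nabla g_t(z)\cdot h(z).$$
Also $P_n|f_{n,t_n}|^{6/5}\le M_n$, which is bounded. By (F3), $\nabla g_t\cdot h$ is $P$-integrable and
$$P_nf_{n,t_n}\longrightarrow L(t):=P(\nabla g_t\cdot h).\tag{5}$$
This holds for every convergent sequence $t_n$ in the compact interval $[0,1]$. Hence $L$ is continuous and $P_nf_{n,t}\to L(t)$ uniformly in $t$. By (3), $B_n\to W+L$ uniformly.

It remains to compute $L$. At each point off $\Gamma_t$, only one partial derivative of $g_t$ is nonzero, so the two terms of $\nabla g_t\cdot h$ are separately integrable. For $t<1$, write $u=e^{-s(1-t)}$. Off $\Gamma_t$,
$$\partial_ug_t(u,v)=-\frac{\varphi'(s)}{(1-t)u}\,\mathbf 1\{v<e^{-st}\}.$$
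Given $U_1=u$, the indicator has conditional mean $\dot C_1(z_t(s))$. Since $|du|=(1-t)u\,ds$,
$$\int\partial_ug_t(u,v)\,a(u)\,dP=-\int_0^\infty\dot C_1(z_t(s))\,a(e^{-s(1-t)})\,\varphi'(s)\,ds.$$
For $t=1$ both sides vanish. Symmetrically,
$$\int\partial_vg_t(u,v)\,b(v)\,dP=-\int_0^\infty\dot C_2(z_t(s))\,b(e^{-st})\,\varphi'(s)\,ds.$$
Adding these two expressions to the formula for $W$ in Lemma 2 shows that $W+L$ has the law of $B$. This proves (2), and with it the theorem. $\blacksquare$

## 3. Complement: the hypothesis is sharp

This section is not needed for the theorem. It shows that, apart from the degenerate case of perfect dependence, differentiability is also necessary.

**Proposition.** *Suppose that $A$ is not differentiable at some $\tau\in(0,1)$, and that $C$ is not the copula $\min(u,v)$. Then neither $\sqrt n(A_n^{\rm P}-A)$ nor $\sqrt n(A_n^{\rm CFG}-A)$ is tight in $\mathcal C[0,1]$.*

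*Proof.* Suppose that one of them is tight. Then so is the corresponding $B_n$. We can therefore arrange, in addition to (4), that $B_n$ converges uniformly to a continuous function.

The curves $\Gamma_t$ are disjoint, so $P(\Gamma_t)=0$ for all but countably many $t$. For these $t$, (5) still holds with $t_n=t$. Along these $t$, the limits of $L(t)$ as $t\uparrow\tau$ and as $t\downarrow\tau$ must thus agree.

Put $w_t=\xi_t\varphi'(\xi_t)$. Then
$$\nabla g_t\cdot h=\begin{cases}-w_t\,a(u)/(uS),&t<T/(S+T),\\ -w_t\,b(v)/(vT),&t>T/(S+T).\end{cases}$$
This is dominated by $(1+S+T)\{|a(u)|/(uS)+|b(v)|/(vT)\}$. The dominating function is almost surely $P$-integrable, by Hölder's inequality and the bound $E|a(u)|/(uS)\le\{u(1-u)\}^{-1/2}$. By dominated convergence, equality of the two limits means that
$$\int a\,d\mu=\int b\,d\nu\quad\text{almost surely}.\tag{6}$$
Here $\mu$ is the first marginal of the measure $\mathbf 1_{\Gamma_\tau}w_\tau(uS)^{-1}dP$, and $\nu$ is the second marginal of $\mathbf 1_{\Gamma_\tau}w_\tau(vT)^{-1}dP$.

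Wherever $A$ is differentiable at $r=\log v/\log uv$, we have
$$\dot C_1(u,v)=u^{-1}C(u,v)\{A(r)-rA'(r)\}.$$
Since $A'$ jumps at $\tau$, for almost every $u$ the conditional law of $V_1$ given $U_1=u$ has an atom on $\Gamma_\tau$. This curve is the graph of an increasing homeomorphism of $(0,1)$, so $\mu$ and $\nu$ charge every open subinterval of $(0,1)$. Hence
$$\psi_\mu(x)=\int\big(\mathbf 1\{x\le u\}-u\big)\,\mu(du)$$
is strictly decreasing, and so is the analogous function $\psi_\nu$.

By Fubini's theorem, the variance of $\int a\,d\mu-\int b\,d\nu$ equals $E\{\psi_\mu(U_1)-\psi_\nu(V_1)\}^2$. So (6) gives $\psi_\mu(U_1)=\psi_\nu(V_1)$ almost surely. Applying the survival function of this common variable to both sides yields $U_1=V_1$ almost surely. Thus $C(u,v)=\min(u,v)$, a contradiction. $\square$
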